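# Automata Minimization: Necessary and Sufficient Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the functorial approach to automata, an automaton is minimal when it is a quotient of a subautomaton of every automaton for the same language. We determine when such automata exist. There are three main results. a) For an output category with countable coproducts and a factorization system whose subobjects are monomorphisms, all languages can be minimized if and only if countable families of morphisms have greatest common divisors, in a weak sense that involves no uniqueness. b) For the Kleisli category of a monad on sets, this holds if and only if a countable power of a free algebra is projective. c) Choffrut's theorem, in the form given by Colcombet and Petrişan, holds for outputs in a monoid $M$ if and only if $M^{\mathbb N}$ is a projective $M$-set. Final automata exist if and only if $M^{\mathbb N}$ is free, which is strictly stronger. We also characterize the monoids over which finite transducers can be minimized, and show that no first-order axioms describe them.

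## 1. Introduction

Since the work of Goguen [10], the standard categorical way to obtain a minimal automaton has been to factorize the morphism from an initial automaton to a final one. Colcombet and Petrişan [7] developed this method for automata seen as functors. It applies whenever the output category has countable products, countable coproducts and a factorization system. Their principal application [7, Theorem 4.5] is a version of Choffrut's theorem [6]: every partial function $A^*\rightharpoonup B^*$ has a minimal transducer. Aristote [3] later replaced $B^*$ by an arbitrary monoid and determined when the method still applies.

The definition of minimality, however, does not mention a final automaton. A failure of the method therefore leaves open whether minimal automata exist. This paper gives conditions that are equivalent to their existence.

We begin with general output categories. A minimal automaton provides greatest common divisors for countable families of morphisms. Theorem 3.2 shows that this weak necessary condition is also sufficient. The difficulty is that quotients need not be epimorphisms, so the morphisms into a greatest common divisor need not be unique and need not commute with transitions. We construct an idempotent that removes the ambiguity. For Kleisli categories the condition becomes a projectivity property (Theorem 3.7).

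The main result, Theorem 4.1, extends Choffrut's theorem to every monoid for which it is true. Together with Theorem 4.6, it gives the following equivalences, for any monoid $M$ and any finite input alphabet with at least two letters.

| Every partial function $A^*\rightharpoonup M$ has | if and only if |
|---|---|
| a minimal transducer | $M^{\mathbb N}$ is projective |
| a final transducer | $M^{\mathbb N}$ is free |
| a minimal transducer, unique up to isomorphism | $M^{\mathbb N}$ is free and $M$ is left cancellative |

Theorem 4.1 also treats finite transducers, which are the subject of Choffrut's original result. Section 5 shows that the three rows define different classes of monoids. In particular, there is a monoid over which every function can be minimized although the method of [3, 7] fails.

**Related work.** The closest result is that of Aristote [3]. He takes the minimal transducer to be the image of the initial one in the final one, and gives necessary and sufficient conditions for the Kleisli category to have the countable powers that this construction uses. The sufficiency of freeness in the second row, and of the conditions in Corollary 4.8(1), is essentially his. The first row assumes only minimality in the sense of [7].

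Sufficient conditions for minimizing finite transducers were given by Eisner [8], Maletti [13] and Gerdjikov [9]. Gerdjikov uses five first-order axioms. Proposition 5.4 shows that no first-order axioms can be both necessary and sufficient.

Necessary and sufficient conditions for minimal realization in a category go back to Adámek [1] and to Adámek, Ehrig and Trnková [2]. Bianchini and Puppis [4] recently gave conditions in both directions for streaming transducers with constrained data domains, in terms of greatest common divisors of families of updates. The idea of testing minimization on such divisors is present in their work. In these settings quotients are epimorphisms, and we claim no novelty for that case of Theorem 3.2. The new case is needed for transducers, whose quotient maps are in general epimorphisms only when $M$ is left cancellative.

Our idempotent is reminiscent of Freyd's passage from a weakly initial object to an initial one [12, Section V.6], but it is obtained without limits. Projectivity of powers of a monoid has been studied for its own sake by Bulman-Fleming [5].

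## 2. Automata and Minimality

This section recalls the setting of [7] and restates minimality in a form that does not involve a final automaton.

### 2.1. Word automata in a category

Let $A$ be a nonempty countable alphabet. Let $\mathcal C$ be a category with countable coproducts and an orthogonal factorization system $(\mathcal E,\mathcal M)$. We write $J\cdot X$ for the coproduct of $J$ copies of $X$, and $\kappa_j$ for its injections. We use three standard facts.

- **(F1)** The class $\mathcal E$ is stable under coproducts and under the pushouts that exist.
- **(F2)** If $e$ and $he$ are in $\mathcal E$, then so is $h$.
- **(F3)** If $\mathcal M$ consists of monomorphisms, then every split epimorphism is in $\mathcal E$.

**Definition 2.1.** A *$(\mathcal C,X,Y)$-language* is a family of morphisms $L(w)\colon X\to Y$, for $w\in A^*$. An *automaton* consists of an object $Q$ and morphisms
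$$i\colon X\to Q,\qquad \delta_a\colon Q\to Q\quad(a\in A),\qquad f\colon Q\to Y .$$
Set $\delta_\varepsilon=\mathrm{id}$ and $\delta_{wa}=\delta_a\delta_w$. The automaton *accepts* $L$ if $f\delta_wi=L(w)$ for all $w$. A morphism of automata is a morphism $h\colon Q\to Q'$ such that $hi=i'$, $h\delta_a=\delta'_ah$ and $f'h=f$. The automata accepting $L$ form a category $\mathsf{Auto}(L)$.

This category inherits the factorization system of $\mathcal C$, and it has an initial object $\mathsf{Init}(L)$ [7, Lemmas 2.8 and 3.2]. The state object of $\mathsf{Init}(L)$ is $A^*\cdot X$, with $i=\kappa_\varepsilon$, $\delta_a\kappa_w=\kappa_{wa}$ and $f\kappa_w=L(w)$.

An automaton is *reachable* if the morphism $[\delta_wi]_w$ from $\mathsf{Init}(L)$ to it is in $\mathcal E$. Factorizing this morphism gives the reachable part $\mathsf{Reach}(\mathcal B)$ of any automaton $\mathcal B$.

### 2.2. Minimality without a final automaton

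Following [7], an automaton *divides* $\mathcal B$ if it is an $\mathcal E$-quotient of an $\mathcal M$-subobject of $\mathcal B$. It is *minimal* if it divides every object of $\mathsf{Auto}(L)$.

**Lemma 2.2.** A minimal automaton receives a morphism from every reachable automaton for $L$. Conversely, if $\mathcal W\in\mathsf{Auto}(L)$ receives a morphism from every reachable automaton, then $\mathsf{Reach}(\mathcal W)$ is minimal. If $\mathcal M$ consists of monomorphisms, then minimal automata are reachable.

*Proof.* Suppose that a minimal automaton is a quotient of a subobject $\mathcal B'\rightarrowtail\mathcal B$, with $\mathcal B$ reachable. The diagonal property, applied to $\mathsf{Init}(L)\twoheadrightarrow\mathcal B$, gives a section $\mathcal B\to\mathcal B'$. This proves the first claim. If the subobject is a monomorphism, it is then an isomorphism, which proves the last claim.

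For the converse, let $\mathcal B$ be arbitrary. By the diagonal property, a morphism $\mathsf{Reach}(\mathcal B)\to\mathcal W$ factors through $\mathsf{Reach}(\mathcal W)$. The resulting morphism is in $\mathcal E$ by (F2). ∎

## 3. Minimization of $\mathcal C$-automata: an exact condition on $\mathcal C$

We state the condition in Section 3.1 and prove it correct in Sections 3.2–3.4. We then specialize it to Kleisli categories and examine the hypothesis on the factorization system.

### 3.1. Greatest common divisors

Fix the output object $Y$. A *sequence on $X$* is a countably infinite family $\Lambda=(\Lambda_u\colon X\to Y)$. For convenience we index sequences by $A^*$. We write $\Lambda h$ for $(\Lambda_uh)_u$.

**Definition 3.1.** A *divisor* of $\Lambda$ is a pair $(e,K)$, where $e\colon X\to Z$ is in $\mathcal E$ and $K$ is a sequence on $Z$ with $Ke=\Lambda$. A morphism of divisors $(e,K)\to(e',K')$ is a morphism $h$ such that $he=e'$ and $K'h=K$. A *greatest common divisor* (gcd) of $\Lambda$ is a divisor that receives at least one morphism from every divisor.

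**Theorem 3.2.** Assume that $\mathcal M$ consists of monomorphisms, or that $\mathcal E$ consists of epimorphisms, or that $\mathcal C$ has pushouts. The following are equivalent.

1. For every $X$, every $(\mathcal C,X,Y)$-language has a minimal automaton.
2. For every $X$, every sequence on $X$ has a gcd.

### 3.2. From minimal automata to divisors

A *prefix code* is a set of words none of which is a proper prefix of another. The case $P=\{\varepsilon\}$ of the next lemma is the implication from (1) to (2).

**Lemma 3.3.** Let $P\subseteq A^*$ be a nonempty prefix code. If every $(\mathcal C,X,Y)$-language has a minimal automaton, then every sequence $\Lambda$ on $P\cdot X$ has a gcd.

*Proof.* Let $R$ be the set of words with no prefix in $P$. Define $L(pu)=\Lambda_u\kappa_p$ for $p\in P$ and $u\in A^*$. On $R$, let $L$ be any fixed morphism $X\to Y$. Let $(Q,i,\delta,f)$ be minimal for $L$. Factorize $[\delta_pi]_{p\in P}\colon P\cdot X\to Q$ as $mg$, with $g\in\mathcal E$ and $m\in\mathcal M$, and put $\Gamma_u=f\delta_um$. Then $(g,\Gamma)$ is a divisor of $\Lambda$.

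Let $(e\colon P\cdot X\to Z,\,K)$ be any divisor. The state object of $\mathsf{Init}(L)$ is $R\cdot X+A^*\cdot(P\cdot X)$. Consider the morphism
$$\rho=\mathrm{id}+A^*\cdot e\colon\ A^*\cdot X\longrightarrow R\cdot X+A^*\cdot Z ,$$
which is in $\mathcal E$ by (F1). Make its codomain an automaton $\mathcal B$ as follows.

- The initial morphism is $\rho\kappa_\varepsilon$.
- On the copy of $X$ indexed by $w\in R$, the $a$-transition is $\rho\kappa_{wa}$ and the output is $L(w)$.
- On the copy of $Z$ indexed by $u$, the $a$-transition is the injection of the copy indexed by $ua$, and the output is $K_u$.

Then $\rho$ is a morphism $\mathsf{Init}(L)\to\mathcal B$, so $\mathcal B$ is reachable and accepts $L$. Lemma 2.2 gives a morphism from $\mathcal B$ to the minimal automaton. Its restriction $h\colon Z\to Q$ to the copy indexed by $\varepsilon$ satisfies $he=mg$ and $f\delta_uh=K_u$. The diagonal property gives $d$ with $de=g$ and $md=h$. Hence $\Gamma d=K$, and $d$ is a morphism of divisors. ∎

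### 3.3. An idempotent in place of uniqueness

**Lemma 3.4.** Assume the hypotheses of Theorem 3.2 and condition (2). Let $(g\colon X\to W,\,\Gamma)$ be a gcd of $\Lambda$. This divisor has an endomorphism $z$ such that $zh=zh'$ for any two parallel morphisms of divisors $h,h'$ into $(g,\Gamma)$.

If $\mathcal M$ consists of monomorphisms, we can moreover ensure that $zh=zh'$ for all morphisms $h,h'\colon Z\to W$ of $\mathcal C$ such that $\Gamma h=\Gamma h'$.

*Proof.* Suppose first that $\mathcal M$ consists of monomorphisms. Let $K$ be a sequence on an object $Z$, and suppose that
$$H=\{h\colon Z\to W\mid \Gamma h=K\}$$
is nonempty. We claim that $(g,\Gamma)$ has an endomorphism $s$ such that $sh$ is the same for all $h\in H$.

Let $([x,y]\colon W+Z\to W',\,\Gamma')$ be a gcd of the sequence $[\Gamma,K]$ on $W+Z$. For $h\in H$, the morphism $[\mathrm{id},h]$ is a split epimorphism. By (F3), the pair $([\mathrm{id},h],\Gamma)$ is a divisor of $[\Gamma,K]$. So there is $k$ with $k[\mathrm{id},h]=[x,y]$ and $\Gamma'k=\Gamma$. The first equation forces $k=x$, whatever $h$ is. We obtain
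$$xh=y\quad\text{for all }h\in H,\qquad \Gamma'x=\Gamma ,$$
and $x\in\mathcal E$ by (F2). Thus $(xg,\Gamma')$ is a divisor of $\Lambda$, and there is $r$ with $rxg=g$ and $\Gamma r=\Gamma'$. Then $s=rx$ is an endomorphism of $(g,\Gamma)$, and $sh=ry$ for all $h\in H$. This proves the claim.

Apply the claim with $Z=W$ and $K=\Gamma$, and call the resulting endomorphism $z$. Since $\mathrm{id}\in H$, we have $zs=z$ whenever $\Gamma s=\Gamma$. In particular $z$ is idempotent. Now suppose that $\Gamma h=\Gamma h'$. The claim gives $s$ with $sh=sh'$ and $\Gamma s=\Gamma$, so
$$zh=zsh=zsh'=zh' .$$

If $\mathcal C$ has pushouts, let $H$ be the set of morphisms from a divisor $(e,K)$ to $(g,\Gamma)$, and replace $W+Z$ by the pushout of $g$ and $e$. The injection of $W$ into this pushout is in $\mathcal E$ by (F1), so $[\mathrm{id},h]\in\mathcal E$ by (F2). The same argument then applies, with $s$ ranging over the endomorphisms of $(g,\Gamma)$.

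Finally, if $\mathcal E$ consists of epimorphisms, parallel morphisms of divisors are equal, and we take $z=\mathrm{id}$. ∎

### 3.4. From divisors to minimal automata

The *Hankel sequence* of $L$ is the sequence $\Lambda$ on $A^*\cdot X$ defined by $\Lambda_u\kappa_w=L(wu)$.

**Lemma 3.5.** If the Hankel sequence of $L$ has a gcd with an endomorphism $z$ as in the first assertion of Lemma 3.4, then $L$ has a minimal automaton.

*Proof.* To a divisor $D=(e\colon A^*\cdot X\to Z,\,K)$ we associate a pair $D^+=(e^+,K^+)$ with object $X+A\cdot Z$. Write $\iota$ and $\iota_a$ for the injections of $X$ and of the copies of $Z$, and set
$$e^+\kappa_\varepsilon=\iota,\qquad e^+\kappa_{wa}=\iota_ae\kappa_w,\qquad K^+_u\iota=L(u),\qquad K_u^+\iota_a=K_{au}.$$
Up to the isomorphism $A^*\cdot X\cong X+A\cdot(A^*\cdot X)$, we have $e^+=\mathrm{id}+A\cdot e$. So $e^+\in\mathcal E$. Also $K^+_ue^+\kappa_{wa}=K_{au}e\kappa_w=L(wau)$, so $D^+$ is a divisor. A morphism $h\colon D\to D'$ induces a morphism $h^+=\mathrm{id}+A\cdot h\colon D^+\to D'^+$.

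Let $G=(g,\Gamma)$ be the gcd, with object $W$. Choose a morphism $m\colon G^+\to G$, and put $\omega=zm$. Define an automaton $\mathcal W$ on $W$ by
$$i=\omega\iota,\qquad\delta_a=\omega\iota_a,\qquad f=\Gamma_\varepsilon .$$
Since $\Gamma\omega=\Gamma^+$, we have $\Gamma_ui=L(u)$ and $\Gamma_u\delta_a=\Gamma_{au}$. By induction $f\delta_u=\Gamma_u$, so $\mathcal W$ accepts $L$.

Let $\mathcal B=(Q,i',\delta',f')$ be a reachable automaton for $L$. It determines the divisor $D=([\delta'_wi']_w,\,(f'\delta'_u)_u)$, and $\beta=[i',(\delta'_a)_a]$ is a morphism $D^+\to D$. Choose $h_0\colon D\to G$ and put $h=zh_0$. Both $h_0\beta$ and $mh^+$ are morphisms $D^+\to G$. Therefore
$$h\beta=z(h_0\beta)=z(mh^+)=\omega h^+ .$$
This says that $hi'=i$ and $h\delta'_a=\delta_ah$. We also have $fh=\Gamma_\varepsilon h=f'$. So $h$ is a morphism $\mathcal B\to\mathcal W$, and Lemma 2.2 applies. ∎

Lemmas 3.3–3.5 prove Theorem 3.2.

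**Remark 3.6.** The input object can often be fixed. Suppose that $|A|\ge2$, that $\mathcal M$ consists of monomorphisms, and that every $\mathcal E$-quotient of $\mathbb N\cdot X$ is a countable copower of $X$. Then all $(\mathcal C,X,Y)$-languages have minimal automata if and only if all sequences on nonempty countable copowers of $X$ have gcds.

Indeed, $A^*$ contains prefix codes of every nonzero countable size, so Lemma 3.3 gives one direction. In the other direction, we used gcds only on $A^*\cdot X$ and on sums $W+Z$ of two of its quotients. No gcd is needed when $Z$ is initial.

### 3.5. Application: Kleisli categories

Let $T$ be a monad on $\mathsf{Set}$. We identify its Kleisli category $\mathsf{Kl}(T)$ with the category of free $T$-algebras. An algebra is *projective* if it is a retract of a free one.

**Theorem 3.7.** Take any factorization system on $\mathsf{Kl}(T)$ whose class $\mathcal M$ consists of monomorphisms, and let $Y$ be a set. All $(\mathsf{Kl}(T),X,Y)$-languages, for all sets $X$, have minimal automata if and only if the algebra $P=(TY)^{\mathbb N}$ is projective.

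*Proof.* A sequence on $X$ is the same as a homomorphism $TX\to P$.

Suppose that a homomorphism $\pi\colon TW\to P$ has a section $j$. Given $\Lambda\colon TX\to P$, factorize $j\Lambda$ as $mg$. Then $(g,\pi m)$ is a divisor of $\Lambda$. For any divisor $(e,K)$ we have $jKe=mg$, so there is a diagonal $d$ with $de=g$ and $md=jK$. Hence $\pi md=K$. Thus $(g,\pi m)$ is a gcd, and Theorem 3.2 applies.

Conversely, suppose that minimal automata exist. By Theorem 3.2, the structure map $TP\to P$ has a gcd $(g,\Gamma)$. The homomorphism $\Gamma\colon TW\to P$ is surjective, because $\Gamma g$ is. Take $z$ from Lemma 3.4. Elements of $TW$ are homomorphisms $T1\to TW$, so $\Gamma(v)=\Gamma(v')$ implies $z(v)=z(v')$. Hence $z=j\Gamma$ for a homomorphism $j\colon P\to TW$. From $\Gamma j\Gamma=\Gamma z=\Gamma$ we get $\Gamma j=\mathrm{id}$. ∎

The criterion is thus the same for all these factorization systems.

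### 3.6. The hypothesis on the factorization system

Theorem 3.2 is false for arbitrary factorization systems, as the following example shows. It is not used later.

**Example 3.8.** Start from the poset $0<c<y_0,y_1$, with $y_0$ and $y_1$ incomparable. Obtain a category $\mathcal D$ by adding one arrow $\sigma\colon c\to c$, with $\sigma^2=\mathrm{id}$.

An object of $\mathcal C$ is a set $S$ together with a label $\ell(F)\in\mathcal D$ for each proper filter $F$ on $S$. A morphism is a function $\phi$ together with arrows $\alpha_F\colon\ell(F)\to\ell'(\phi F)$, where $\phi F$ is the direct image filter. Coproducts are disjoint unions, in which filters that do not come from a summand are labelled $0$.

Let $\mathcal E$ consist of the morphisms with $\phi$ bijective, and $\mathcal M$ of those with all $\alpha_F$ invertible. Pulling labels back along $\phi$ gives factorizations, and the diagonal property is immediate. Let $Y$ be the set $\{0,1\}$, with the principal filter at $k$ labelled $y_k$ and the remaining filter labelled $0$.

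*Every sequence has a gcd.* Given a sequence on $(S,\ell)$ with underlying functions $\phi_u$, let $\hat\ell(F)$ be the meet of the labels of the filters $\phi_uF$. Choose arrows $g_F\colon\ell(F)\to\hat\ell(F)$. This defines a divisor, since all parallel arrows into $0$, $y_0$ or $y_1$ are equal. Up to isomorphism, any other divisor is given by arrows $\alpha_F\colon\ell(F)\to\ell'(F)$ with $\ell'(F)\le\hat\ell(F)$. We need arrows $h_F$ with $h_F\alpha_F=g_F$. If $\ell(F)=\hat\ell(F)=c$, then $\alpha_F$ is invertible. Otherwise there is only one arrow $\ell(F)\to\hat\ell(F)$, and any $h_F$ will do.

*Some language has no minimal automaton.* Let $A=\{a\}$, let $X$ be a singleton labelled $0$, and let $L(a^n)$ select $n\bmod2$. Let $F_0$ and $F_1$ be the filters on $\mathbb N$ of sets containing almost all even, respectively odd, numbers. The successor function exchanges them.

For $\tau\in\{\mathrm{id},\sigma\}$, define a reachable automaton $\mathcal B_\tau$ on $\mathbb N$. The filters $F_0,F_1$ are labelled $c$ and all others $0$. The initial state is $0$ and the output is parity. The transition is the successor function, with component $\tau$ at $F_0$ and $\mathrm{id}$ at $F_1$.

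Suppose that both automata map to an automaton $\mathcal W$. The two morphisms have the same underlying function $\phi$. The transition of $\mathcal W$ exchanges $\phi F_0$ and $\phi F_1$. So the label of $\phi F_0$ lies above $c$ and below both $y_0$ and $y_1$, and it must be $c$. The component of $\delta_{aa}$ at $\phi F_0$ is then conjugate to $\tau$ for both values of $\tau$, which is impossible. By Lemma 2.2, $L$ has no minimal automaton.

## 4. Choffrut's minimization over an arbitrary monoid

We now fix the input and output objects to be $1$, as in [7, Theorem 4.5]. Section 4.1 presents the model and states the result, and Sections 4.2 and 4.3 prove it. The proof specializes the idea of Lemma 3.4, but we give it directly so that it also covers finite transducers.

From now on, $A$ is finite and contains two distinct letters $a$ and $b$.

### 4.1. Transducers and $M$-sets

Let $M$ be any monoid, and let $\mathcal T_MX=M\times X+\{\bot\}$. In $\mathsf{Kl}(\mathcal T_M)$, a morphism is a partial function that also produces an element of $M$. These elements are multiplied from left to right along composites. The monoid acts on $\mathcal T_MX$ by $m(m',x)=(mm',x)$ and $m\bot=\bot$.

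Let $\mathcal E$ consist of the morphisms that reach every element of their codomain. Let $\mathcal M$ consist of the total injective morphisms whose outputs are invertible. This factorization system is considered in [3], and for $M=B^*$ it is the one of [7]. The morphisms in $\mathcal M$ are monomorphisms.

A $(\mathsf{Kl}(\mathcal T_M),1,1)$-language is a partial function $L\colon A^*\rightharpoonup M$. An automaton is a *transducer*. It has a set $Q$ of states, an initial pair in $\mathcal T_MQ$, transitions $Q\to\mathcal T_MQ$, and a partial termination function $Q\rightharpoonup M$. We write $[\![q]\!]$ for the partial function computed from the state $q$, and $\bot$ for the nowhere defined function. Every morphism $h$ of transducers has the following two properties.

- If $h(q)=(m,q')$, then $[\![q]\!]=m[\![q']\!]$. If $h(q)=\bot$, then $[\![q]\!]=\bot$.
- If reading a word in the source leads to $q$ with total output $d$, including the initial value, then reading it in the target gives $d\,h(q)$.

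A function is *subsequential* if a finite transducer accepts it. Subobjects and quotients of finite transducers are finite, so the proof of Lemma 2.2 also applies to minimality among finite transducers.

Let $\mathcal F$ be the set of partial functions $A^*\rightharpoonup M$ other than $\bot$, and let $\mathcal S\subseteq\mathcal F$ consist of the subsequential ones. Both are left $M$-sets under pointwise multiplication, as is $M^{\mathbb N}$. We write $w^{-1}K$ for the function $u\mapsto K(wu)$.

The *components* of an $M$-set are the classes of the equivalence generated by $K\sim mK$. An $M$-set is *free* if it is a disjoint union of copies of $M$, and *projective* if it is a retract of a free one. By a theorem of Knauer [11], it is projective if and only if each component is isomorphic to $Mz$ for some idempotent $z\in M$. Equivalently, each component has the form $M\Gamma$, and there is $z\in M$ such that
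$$z\Gamma=\Gamma\qquad\text{and}\qquad d\Gamma=d'\Gamma\ \Longrightarrow\ dz=d'z .\tag{P}$$
Indeed, (P) makes $z$ idempotent and $d\Gamma\mapsto dz$ an isomorphism. Freeness means that $\Gamma$ can be chosen with $z=1$ in every component.

**Theorem 4.1.** Let $M$ be any monoid.

1. Every $(\mathsf{Kl}(\mathcal T_M),1,1)$-language has a minimal automaton if and only if $M^{\mathbb N}$ is projective.
2. Every subsequential function has a transducer that is minimal among its finite transducers if and only if $\mathcal S$ is projective.

The next lemma lets us work with $\mathcal F$ in place of $M^{\mathbb N}$.

**Lemma 4.2.** The $M$-set $\mathcal F$ is projective, respectively free, if and only if $M^{\mathbb N}$ is.

*Proof.* The set $\mathcal F$ is the disjoint union of the $M$-sets $M^D$, for nonempty $D\subseteq A^*$. When $D$ is infinite, $M^D\cong M^{\mathbb N}$. It remains to treat $M^n$ for finite $n\geq1$. This is a retract of $M^{\mathbb N}$, so it is projective when $M^{\mathbb N}$ is. If $M^{\mathbb N}$ is free, then $M^{\mathbb N}\cong(M^{\mathbb N})^n$ is a disjoint union of copies of $M^n$, so $M^n$ is free. ∎

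### 4.2. Projectivity is sufficient

**Lemma 4.3.** Let $\mathcal G$ be $\mathcal F$ or $\mathcal S$, and suppose that $\mathcal G$ is projective. Every $L\in\mathcal G\cup\{\bot\}$ has a transducer $\mathcal W$ that receives a morphism from each transducer for $L$ whose states compute functions in $\mathcal G\cup\{\bot\}$. If $\mathcal G$ is free, we can choose $\mathcal W$ so that these morphisms are unique.

*Proof.* Let $C$ be the set of components of $\mathcal G$. For each $c\in C$, choose $\Gamma_c$ and $z_c$ satisfying (P). Define $\varphi\colon\mathcal G\cup\{\bot\}\to\mathcal T_MC$ by
$$\varphi(d\Gamma_c)=(dz_c,c),\qquad\varphi(\bot)=\bot .$$
By (P), this map is well defined, and $\varphi(K)=(m,c)$ implies $K=m\Gamma_c$. Also $\varphi(mK)=m\varphi(K)$.

Let $\mathcal W$ have state set $C$ and initial pair $\varphi(L)$. At the state $c$, the transition for a letter $x$ is $\varphi(x^{-1}\Gamma_c)$, and the termination value is $\Gamma_c(\varepsilon)$. By induction on the length of words, $[\![c]\!]=\Gamma_c$. So $\mathcal W$ accepts $L$.

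Given a transducer as in the statement, set $h(q)=\varphi([\![q]\!])$. This sends the initial pair to $\varphi(L)$ and preserves termination values. Following the $x$-transition from $q$ and then applying $h$ gives $\varphi(x^{-1}[\![q]\!])$. If $h(q)=(m,c)$, the other order gives
$$m\,\varphi(x^{-1}\Gamma_c)=\varphi(x^{-1}(m\Gamma_c))=\varphi(x^{-1}[\![q]\!]).$$
If $h(q)=\bot$, both orders give $\bot$. Thus $h$ is a morphism.

In the free case, take all $z_c=1$. The equation $[\![q]\!]=m\Gamma_c$ then determines $(m,c)$, so $h$ is unique. ∎

The states of a finite transducer compute subsequential functions. Lemmas 2.2, 4.2 and 4.3 therefore give both "if" directions of Theorem 4.1.

### 4.3. Projectivity is necessary

We treat two cases together. Either $\mathcal G=\mathcal F$ and all transducers are allowed, or $\mathcal G=\mathcal S$ and only finite ones are allowed.

Every $K\in\mathcal G$ has a reachable allowed transducer $\mathcal A_K$ with initial pair $(1,q_K)$. To obtain one, add a new initial state that absorbs the initial value, and take the reachable part.

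**Lemma 4.4.** Suppose that $L\in\mathcal G$ has a minimal transducer, with initial pair $(g_L,p)$, and put $\Gamma_L=[\![p]\!]$. Then $L=g_L\Gamma_L$. Whenever $L=dK$ with $K\in\mathcal G$, there is $m$ such that $dm=g_L$ and $K=m\Gamma_L$.

*Proof.* Change the initial value of $\mathcal A_K$ to $d$. The result is a reachable transducer for $L$. Its morphism to the minimal transducer sends $q_K$ to a pair $(m,p)$ with the required properties. ∎

**Lemma 4.5.** Suppose that every function in $\mathcal G$ has a minimal transducer. Then every component of $\mathcal G$ has the form $M\Gamma$, and every such generator $\Gamma$ satisfies (P) for some $z$.

*Proof.* Let $L=dK$ with $K\in\mathcal G$. Since $L=(dg_K)\Gamma_K$, Lemma 4.4 gives $\Gamma_K=m\Gamma_L$ for some $m$. Then $K=(g_Km)\Gamma_L$, so the same lemma gives $\Gamma_L\in M\Gamma_K$. Hence $M\Gamma_L=M\Gamma_K$. The set $M\Gamma_L$ thus depends only on the component of $L$. As it contains $L$, it equals that component.

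Fix a generator $\Gamma$ of a component, and let $K\in M\Gamma$. Define $L'$ by
$$L'(aw)=\Gamma(w),\qquad L'(bw)=K(w),$$
and leave it undefined elsewhere. For each $d$ with $d\Gamma=K$, add to $\mathcal A_\Gamma$ a new initial state, with initial value $1$ and two transitions to $q_\Gamma$. The first reads $a$ and outputs $1$, and the second reads $b$ and outputs $d$. This gives a reachable allowed transducer $\mathcal B_d$ for $L'$.

Fix a minimal transducer for $L'$. Suppose that reading $a$ in it gives $(x,p)$ and that reading $b$ gives $(y,p')$. These pairs do not depend on $d$. Any morphism from $\mathcal B_d$ must send $q_\Gamma$ to $(x,p)$, because of the word $a$. The word $b$ then forces $dx=y$.

Since $\Gamma=x[\![p]\!]$, the function $[\![p]\!]$ lies in the component of $\Gamma$. Write $[\![p]\!]=r\Gamma$ and set $s_K=xr$. Then
$$s_K\Gamma=\Gamma,\qquad ds_K=yr\quad\text{for every }d\text{ with }d\Gamma=K .$$

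Put $z=s_\Gamma$. Then $z\Gamma=\Gamma$. Comparing $d=s$ with $d=1$ shows that $sz=z$ whenever $s\Gamma=\Gamma$. Finally, if $d\Gamma=d'\Gamma=K$, then
$$dz=ds_Kz=d's_Kz=d'z .$$
This is (P). ∎

Together with Lemma 4.2, this gives both "only if" directions, and Theorem 4.1 is proved.

### 4.4. Final automata and uniqueness

A monoid is *Dedekind-finite* if $sp=1$ implies $ps=1$. Finite, commutative and left cancellative monoids are all Dedekind-finite.

**Theorem 4.6.** Let $M$ be any monoid.

1. Every language has a final automaton if and only if $M^{\mathbb N}$ is free.
2. Every language has a minimal automaton that is unique up to isomorphism if and only if $M^{\mathbb N}$ is free and $M$ is left cancellative.

We first show that cancellation is often automatic.

**Lemma 4.7.** Suppose that $\mathcal F$ or $\mathcal S$ is projective and that $M$ is Dedekind-finite. Then $M$ is left cancellative, and the $M$-set in question is free. The same conclusion holds if $\mathcal F$ is projective and $|M|<2^{\aleph_0}$.

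*Proof.* Let $cx=cy$. Consider the functions with domain $\{\varepsilon,a\}$ and values $(1,x)$ and $(1,y)$. They have a common image under $c$, so they lie in one component. Write them as $m(p,p')$ and $m'(p,p')$, where $(p,p')$ is a generator. Then $mp=m'p=1$. If $M$ is Dedekind-finite, $p$ is invertible, so $m=m'$ and $x=y$.

For the cardinality statement, suppose that $x\ne y$. The $2^{\aleph_0}$ functions $A^*\to\{x,y\}$ lie in one component of $\mathcal F$. But a component has at most $|M|$ elements, a contradiction.

Finally, the only idempotent of a left cancellative monoid is $1$, so projective $M$-sets are free. ∎

*Proof of Theorem 4.6.* (1) If $M^{\mathbb N}$ is free, Lemmas 4.2 and 4.3 give final automata. Conversely, suppose that they exist. By Lemma 2.2 minimal automata exist, so Lemma 4.5 applies to $\mathcal F$.

Let $L$ generate a component. Let $\mathcal Z$ be its final automaton, with initial pair $(g,p)$. Since $L=g[\![p]\!]$, the function $\Gamma=[\![p]\!]$ generates the same component. Choose $z$ satisfying (P) for $\Gamma$. Write $\mathcal I_d$ for $\mathsf{Init}(\Gamma)$ with its initial value changed to $d$.

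Suppose that $gm=g$ and $m\Gamma=\Gamma$. With the initial pair $(m,p)$, the transducer $\mathcal Z$ accepts $\Gamma$, so it receives a morphism from $\mathsf{Init}(\Gamma)$. The same map is a morphism $\mathcal I_g\to\mathcal Z$ in $\mathsf{Auto}(L)$, and it sends the initial state to $(m,p)$. Since $m=1$ is one possible choice, finality forces $m=1$.

Now $\mathcal I_{gz}$ also accepts $L$. Its morphism to $\mathcal Z$ gives $n$ with $gzn=g$ and $n\Gamma=\Gamma$. The previous paragraph applies to $m=zn$, so $zn=1$. By (P), $d\Gamma=d'\Gamma$ implies $d=dzn=d'zn=d'$. Hence the component is free.

(2) Suppose that $M^{\mathbb N}$ is free and $M$ is left cancellative. Minimal automata exist by Theorem 4.1. Any two of them are reachable and have morphisms in both directions. An endomorphism $h$ of a reachable transducer satisfies $d\,h(q)=(d,q)$ whenever some word leads to $(d,q)$. By cancellation, $h$ is the identity. So the two minimal automata are isomorphic.

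Conversely, assume existence and uniqueness. By Theorem 4.1 and Lemmas 4.2 and 4.7, it suffices to show that $M$ is Dedekind-finite. Let $sp=1$, and let $L$ have domain $\{\varepsilon\}$ and value $1$. Let $\mathcal W_{s,p}$ have one state $*$, no transitions, initial value $s$ and termination value $p$.

Take any reachable transducer for $L$, with initial pair $(d,q_0)$ and termination value $t$ at $q_0$. Then $dt=1$, and every state reached by a nonempty word computes $\bot$. Sending $q_0$ to $(ts,*)$ and all other states to $\bot$ gives a morphism to $\mathcal W_{s,p}$. So $\mathcal W_{s,p}$ is minimal. By uniqueness it is isomorphic to $\mathcal W_{1,1}$, which makes $p$ invertible. Hence $ps=1$. ∎

### 4.5. Conditions on the elements of $M$

Say that $d$ *divides* $x$ if $x\in dM$. A gcd of a subset of $M$ is a common divisor that every common divisor divides. A subset is *rational* if it is the set of labels of the successful paths in a finite graph with edges labelled in $M$. For a class of nonempty subsets of $M$, consider three conditions.

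- **(C1)** $M$ is left cancellative.
- **(C2)** Every set in the class has a gcd.
- **(C3)** If a set in the class has gcd $1$, and an invertible $u$ satisfies $ux=x$ for all its elements $x$, then $u=1$.

**Corollary 4.8.** Let $M$ be Dedekind-finite.

1. Every language has a minimal automaton if and only if (C1)–(C3) hold for nonempty countable subsets.
2. Every subsequential function has a minimal automaton, among all its transducers, if and only if (C1)–(C3) hold for nonempty rational subsets.

In (1), the hypothesis on $M$ can be replaced by $|M|<2^{\aleph_0}$.

*Proof.* Let $\mathcal G=\mathcal F$ in case (1), and $\mathcal G=\mathcal S$ in case (2). The subsets in question are exactly the ranges of the functions in $\mathcal G$. For rational subsets, this follows by coding the edges of a graph by words of a fixed length over $\{a,b\}$.

*Necessity.* In case (2), a minimal automaton divides a finite one, so it is finite and minimal among the finite ones. In both cases, Theorem 4.1 and Lemma 4.7 give (C1) and show that $\mathcal G$ is free. Lemma 4.4, with all transducers allowed, shows that $g_L$ is a gcd of the range of $L$. This is (C2).

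For (C3), suppose that the range of $L\in\mathcal G$ has gcd $1$. Write $L=g\Gamma$ with $\Gamma$ in a basis of $\mathcal G$. Then $g$ divides $1$, so it is invertible. If $uL=L$, then $ug=g$, and so $u=1$.

*Sufficiency.* By (C1), gcds are unique up to right multiplication by an invertible element. Moreover, if $g$ is a gcd of $S$ and $mS$ has a gcd, then $mg$ is a gcd of $mS$. Indeed, a gcd of $mS$ has the form $mc$, and $c$ is a common divisor of $S$ by cancellation, so $mc$ divides $mg$.

Call a function *reduced* if its range has gcd $1$. Every $L\in\mathcal G$ can be written as $g\Gamma$, where $g$ is a gcd of its range and $\Gamma$ is reduced.

We check that $\Gamma\in\mathcal S$ in case (2), by the usual pushing of outputs [6]. Take a finite transducer for $L$ in which no state computes $\bot$. Write $[\![q]\!]=g_q\Gamma_q$ as above. If $q$ has an $x$-transition to $(m,q')$, then $g_q$ divides all values of $m[\![q']\!]$, so it divides their gcd $mg_{q'}$. Writing $mg_{q'}=g_qm'$, we get $x^{-1}\Gamma_q=m'\Gamma_{q'}$. The functions $\Gamma_q$ are thus computed by a finite transducer. One of them equals $\Gamma$ up to an invertible factor.

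Choose one representative in each orbit of reduced functions in $\mathcal G$ under the invertible elements. Suppose that $d\Gamma=d'\Gamma'$ for two representatives. Both $d$ and $d'$ are gcds of the range of this function. So $d'=du$ with $u$ invertible, and $\Gamma=u\Gamma'$. Hence $\Gamma=\Gamma'$, and $u=1$ by (C3). The representatives therefore form a basis of $\mathcal G$.

Finally, if $dK\in\mathcal G$, write $dK=g\Gamma$ as above. Then $d$ divides $g$, so $K\in M\Gamma\subseteq\mathcal G$. In a reachable transducer for $L$, each state $q$ satisfies $d[\![q]\!]=w^{-1}L$ for some $d$ and $w$. So all its states compute functions in $\mathcal G\cup\{\bot\}$, and Lemmas 4.3 and 2.2 conclude. ∎

For $M=B^*$, longest common prefixes give (C2), and we recover [7, Theorem 4.5].

**Corollary 4.9.** Over a commutative monoid, all finite transducers can be minimized if and only if the monoid is cancellative and any two elements have a gcd. Over a finite monoid, they can be minimized if and only if the monoid is a group.

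*Proof.* Cancellation is necessary by Theorem 4.1 and Lemma 4.7, and a finite left cancellative monoid is a group. Binary gcds are necessary by Lemma 4.4, since functions with finite domain are subsequential.

Conversely, groups satisfy (C1)–(C3). In a commutative monoid, the label of a successful path is a multiple of the label of a successful path without cycles. So a rational set has the same common divisors as one of its finite subsets, which gives (C2). Cancellation gives (C1) and (C3), and Corollary 4.8(2) applies. ∎

## 5. Separating examples

We now show that the conditions of Section 4 are distinct, and that they cannot be expressed in first-order logic.

**Example 5.1 (minimal automata without final automata).** Let $\Omega$ be the disjoint union of the Cantor space and an isolated point. Let $M$ be the monoid of continuous maps $\Omega\to\Omega$, with product $xy=y\circ x$. Then $M^{\mathbb N}$ is the set of continuous maps $\Omega\to\Omega^{\mathbb N}$, and $M$ acts by precomposition.

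The space $\Omega^{\mathbb N}$ is nonempty, compact, metrizable and zero-dimensional, and it has no isolated point. By Brouwer's theorem it is homeomorphic to the Cantor space. So there are continuous maps $j\colon\Omega^{\mathbb N}\to\Omega$ and $\Gamma\colon\Omega\to\Omega^{\mathbb N}$ with $\Gamma\circ j=\mathrm{id}$. Every $\Lambda\in M^{\mathbb N}$ equals $\Gamma\circ(j\circ\Lambda)$, so $\Gamma$ generates $M^{\mathbb N}$. It satisfies (P) with $z=j\circ\Gamma$. Thus $M^{\mathbb N}$ is projective, and every language has a minimal automaton.

If $M^{\mathbb N}$ were free, it would have a basis consisting of one element $\Gamma'$, since it has one component. Testing on constant maps shows that $\Gamma'\colon\Omega\to\Omega^{\mathbb N}$ would be bijective, and hence a homeomorphism. This is impossible, because $\Omega$ has an isolated point. So some language has no final automaton.

By Lemma 4.7, no such example has cardinality less than $2^{\aleph_0}$.

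**Example 5.2 (final automata without uniqueness).** Let $M$ be the monoid of all maps $\mathbb R\to\mathbb R$, with the same product. Any bijection $\mathbb R\to\mathbb R^{\mathbb N}$ is a basis of $M^{\mathbb N}$, but $M$ is not left cancellative. Final automata always exist, and minimal automata are not always unique.

**Example 5.3 (finite transducers, and one-letter alphabets).** Let $M=[0,\infty)\times\mathbb Z/2$, with
$$(r,i)(r',i')=\begin{cases}(r+r',\,i')&\text{if }r'>0,\\(r,\,i+i')&\text{if }r'=0.\end{cases}$$
This monoid is left cancellative, and $(r,i)$ divides $(r',i')$ exactly when $r\le r'$. So every nonempty subset has a gcd.

The invertible element $(0,1)$ fixes every $(1/n,0)$, and these elements have the identity as gcd. Thus (C3) fails for countable sets, and some language has no minimal automaton. In a nonempty rational set, however, the infimum of the first coordinates is attained. If its gcd is the identity, the set contains an invertible element, so (C3) holds for it. Every subsequential function therefore has a minimal automaton.

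Over a one-letter alphabet, *every* language has a minimal automaton for this monoid. For subsequential functions this follows from the sufficiency proof of Corollary 4.8(2), which does not use two letters. For any other function $L$, each reachable transducer is an infinite path $q_0,q_1,\dots$. Let $g_n$ be a gcd of the values $L(a^k)$ with $k\ge n$. Then $g_n$ divides $g_{n+1}$, so $L$ has a path transducer with total output $g_n$ after $a^n$. The total output $d_n$ of any other path transducer divides $g_n$, say $d_nm_n=g_n$. By cancellation, $q_n\mapsto(m_n,n)$ is a morphism. So the assumption of two letters in Theorem 4.1 cannot be dropped.

**Proposition 5.4.** Neither class of monoids in Theorem 4.1 can be axiomatized in first-order logic, even by infinitely many sentences.

*Proof.* Let $M$ be the monoid of injections of $\mathbb N\times\mathbb N$ into itself, now with product $xy=x\circ y$. It is left cancellative, and $d$ divides $x$ exactly when the image of $d$ contains that of $x$. An injection onto the union of the images of a family is a gcd of that family. If this gcd is the identity, the images cover $\mathbb N\times\mathbb N$, so (C3) holds. Thus $M$ belongs to the first class, which is contained in the second.

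Let $M^{\mathcal U}$ be an ultrapower of $M$ by a nonprincipal ultrafilter on $\mathbb N$. It has the same first-order theory as $M$. We show that it is not in the second class.

Call $\{n\}\times\mathbb N$ *row $n$*. Let $y\in M$ have row $0$ as its image, and let $x(n,k)=(n+1,k)$. The image of $x^ny$ is row $n$. The function $L(a^n)=x^ny$ is subsequential over $M^{\mathcal U}$.

Suppose that $\mathcal S$ is projective over $M^{\mathcal U}$. Write $L=g\Gamma$, take $z$ as in (P), and put $c=gz$. Then
$$dL=L\iff dc=c\qquad\text{for all }d\in M^{\mathcal U}.$$
Represent $c$ by a sequence $(c_j)$. For each $n$, the image of $c_j$ meets row $n$ for $\mathcal U$-almost all $j$. Otherwise a transposition within row $n$ would fix $c$ but not $L$.

For almost all $j$, we can therefore define $n_j$ as the largest $n\le j$ such that the image of $c_j$ meets row $n$. For each fixed $n$, we have $n_j>n$ for almost all $j$. Let $d_j$ be a transposition within row $n_j$ that moves a point of the image of $c_j$. The element $d$ represented by $(d_j)$ fixes every $x^ny$, but $dc\ne c$. This is a contradiction. ∎

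## 6. Conclusion

Minimal automata can exist where final automata do not. Greatest common divisors suffice, because they come with idempotents that compensate for the lack of unique morphisms. For transducers this determines the exact range of Choffrut's theorem: the relevant $M$-set of functions must be projective, whereas final automata require it to be free.

Two cases lie outside these criteria. One is that of factorization systems satisfying none of the hypotheses of Theorem 3.2. The other is that of transducers over a one-letter alphabet. Examples 3.8 and 5.3 show that the criteria fail there, and we do not give replacements. Our results also concern existence only. Computing minimal transducers over monoids that are not left cancellative would require an effective form of the map $\varphi$ of Lemma 4.3.
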